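\documentclass[11pt,a4paper]{article}

\usepackage[left=18mm,right=18mm,top=20mm,bottom=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist{leftmargin=*,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
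\DeclareMathOperator{\tr}{tr}

\title{Closed manifolds as minimal submanifolds of a fixed Lie group\\
and conformal $k$-harmonic embeddings into homogeneous targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the existence problem for weakly-conformal $k$-harmonic maps from closed manifolds into homogeneous targets. For all $k\ge2$ and $r\ge0$ we find an integer $N$ such that every closed Riemannian $k$-manifold is a $C^r$ limit of embedded stable minimal submanifolds of $\SO(N)$, for suitable left-invariant metrics on this one group. The same holds for one simply connected three-step nilpotent group. Consequently, on every closed manifold, the conformal classes that admit a conformal $k$-harmonic embedding into a compact homogeneous space are dense. For $k\ge3$ they never exhaust all conformal classes.
\end{abstract}

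\tableofcontents

\section{Introduction}\label{sec:introduction}

Weakly-conformal $k$-harmonic maps, and the conformal $\phi$-curves of calibrated geometry among them, have been proposed as $k$-dimensional counterparts of minimal surfaces and holomorphic curves. The local side of this analogy is now well developed. Cheng--Karigiannis--Madnick~\cite{CKM} and Iliashenko--Karigiannis~\cite{IK} establish regularity and bubble-tree convergence, and Ikonen--Pankka~\cite{IP} study rigidity. Ikonen~\cite{Ikonen} and Iliashenko~\cite{Iliashenko} show that critical sets and fibres are discrete. The latter paper also proves unique continuation and, for closed domains, a density theorem for injective points.

Much less is known about existence. In dimension two, one homogeneous target serves all closed domains: every closed Riemann surface embeds holomorphically in $\mathbb{CP}^3$ and, by Bryant~\cite{Bryant}, has a conformal minimal immersion into $S^4$. For $k\ge3$ the equations are overdetermined. A target built from the domain, such as $L\times S^1$, gives examples for trivial reasons. But even if one ignores the conformal structure, it appears to have been unknown whether an arbitrary closed manifold is a minimal submanifold of \emph{any} homogeneous space.

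We show that it is. The homogeneous space can be a compact Lie group that depends only on the dimension, and the induced metric can be prescribed up to an arbitrarily small error.

Throughout, $L$ is a closed connected smooth manifold of dimension $k\ge2$, not necessarily orientable. Let $G$ be a Lie group with a left-invariant metric $h$. Right-invariant vector fields are Killing, so they give Jacobi fields along every minimal submanifold. We call a minimal embedding $u:L\to(G,h)$ \emph{strictly stable modulo $G$} if:
\begin{enumerate}[label=(\roman*)]
\item the second variation of volume is nonnegative;
\item its null space consists of the normal parts of right-invariant fields, and has dimension $\dim G$.
\end{enumerate}

The first two theorems concern minimal embeddings.

\begin{mainthm}[Minimal embeddings in a fixed compact group]\label{thm:A}
For all integers $k\ge2$ and $r\ge0$ there is an integer $N=N(k,r)$ with the following property. For every closed connected Riemannian $k$-manifold $(L,g)$ and every $\varepsilon>0$, there are a left-invariant metric $h$ on $\SO(N)$ and a smooth minimal embedding $u:L\to(\SO(N),h)$, strictly stable modulo $\SO(N)$, such that
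\[
  \|u^*h-g\|_{C^r}<\varepsilon.
\]
\end{mainthm}

In particular, a finite-dimensional family of homogeneous metrics on one compact manifold realizes every diffeomorphism type of closed $k$-manifold as a stable minimal submanifold.

\begin{mainthm}[Minimal embeddings in a fixed nilpotent group]\label{thm:B}
Theorem~\ref{thm:A} remains true with $\SO(N)$ replaced by a simply connected three-step nilpotent Lie group $\Nil$ depending only on $k$ and $r$. The group $\Nil$ is diffeomorphic to a Euclidean space, and each of the embeddings descends to a minimal embedding into a compact quotient $\Gamma\backslash\Nil$.
\end{mainthm}

Recall that a $C^1$ map $u:(L,g)\to(M,h)$ is \emph{weakly-conformal and $k$-harmonic} if $u^*h=\lambda^2g$ for some function $\lambda\ge0$ and $\operatorname{div}_g(|du|^{k-2}du)=0$ weakly. Both conditions depend only on the conformal class of $g$. The next theorem is the higher-dimensional existence statement.

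\begin{mainthm}[Density of realizable conformal classes]\label{thm:C}
Let $L$ be a closed connected manifold of dimension $k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item The metrics $g$ for which $(L,g)$ has a conformal $k$-harmonic embedding into $\SO(N(k,r))$, with some left-invariant metric, are $C^r$-dense among all metrics on $L$. If $N$ may vary, they are $C^\infty$-dense.
\item If $k\ge3$, there is a metric $g$ on $L$ such that every weakly-conformal $k$-harmonic map from $(L,g)$ into a homogeneous Riemannian manifold is constant.
\end{enumerate}
\end{mainthm}

\begin{remark}[Sharpness]
By Theorem~\ref{thm:C}(b), one cannot take $\varepsilon=0$ in Theorems~\ref{thm:A} and~\ref{thm:B}. Nor can ``minimal'' be replaced by ``totally geodesic''. The tangential part of a Killing field along a totally geodesic submanifold is Killing, so a closed connected totally geodesic submanifold of a homogeneous space is homogeneous.
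\end{remark}

\begin{remark}[What is not proved]
The metric $h$ depends on $(L,g)$ and $\varepsilon$, and our construction makes it very anisotropic. We do not decide whether every closed manifold is minimal in a round sphere or in another symmetric space. Round spheres contain no closed stable minimal submanifolds of positive dimension and codimension~\cite{Simons}, so that case needs a different mechanism. We also do not claim that our embeddings are calibrated.
\end{remark}

Closed minimal submanifolds of homogeneous spaces have mostly been found through complex geometry or symmetry; see Takahashi~\cite{Takahashi}, do Carmo--Wallach~\cite{dCW}, Hsiang--Lawson~\cite{HL}, and the recent constructions of Zhang~\cite{Zhang}. These methods restrict the topology of the domain. Variational methods allow general domains and produce harmonic and $p$-harmonic maps into spheres, as in Karpukhin--Stern~\cite{KS} and Vinokurov~\cite{Vinokurov}, but those maps need not be conformal.

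Several of our tools have classical sources. The approximation in Section~\ref{sec:families} is in the spirit of the universal formulae of Rubel~\cite{Rubel} and Boshernitzan~\cite{Boshernitzan}, and the use of spectral projections there goes back to Nash~\cite{NashAlg}. Section~\ref{sec:nilpotent} uses a higher-dimensional analogue of the rigid curves of Bryant--Hsu~\cite{BH} and the abnormal minimizers of Montgomery~\cite{Montgomery}. Section~\ref{sec:compact} uses contractions of Lie algebras in the sense of \.In\"on\"u--Wigner~\cite{IW}. Tao~\cite{Tao} proves a universality theorem of a similar flavour for the Euler equations.

The proof has four steps. First, we approximate $(L,g)$ by a leaf of a foliation that is defined by polynomials whose degrees and number of variables depend only on $k$ and $r$. Second, we perturb the ambient metric so that one leaf has locally least volume. Third, we heavily penalize all directions transverse to the foliation. This gives a strictly stable minimal copy of $L$ in $\R^n$, for a metric whose coefficients are quadratic polynomials.

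The last step makes the target homogeneous. A quadratic metric is a constant expression in the forms $dx^i$ and $x^i\,dx^j$. We introduce new variables $z^{ij}$ and replace $x^i\,dx^j$ by the left-invariant form $dz^{ij}+x^i\,dx^j$. We then have to keep $z$ close to zero by left-invariant means. We do so with a left-invariant Pfaffian system whose solutions of dimension at least two are exactly the translates of submanifolds on which the new variables vanish. Penalizing this system proves Theorem~\ref{thm:B}. Theorem~\ref{thm:A} follows by deforming the Lie bracket.

\subsection*{AI disclosure}
This manuscript, including its proofs, was produced by an AI system.

\subsection*{Organization}
Section~\ref{sec:notation} collects standard facts about the volume functional. Section~\ref{sec:families} constructs the foliations, and Section~\ref{sec:leaf} selects a leaf. Section~\ref{sec:quadratic} treats quadratic metrics. Sections~\ref{sec:nilpotent}, \ref{sec:compact} and~\ref{sec:conformal} contain the proofs of Theorems~\ref{thm:B}, \ref{thm:A} and~\ref{thm:C}, respectively.

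\section{Notation and background results}\label{sec:notation}

\subsection{Conventions}
The \emph{degree} of a polynomial $1$-form is the largest degree of its coefficients. For a finite collection $\omega=(\omega_a)$ of $1$-forms, we write $\omega^2\coloneqq\sum_a\omega_a\otimes\omega_a$. The norm of the Sobolev space $H^j$ on $L$ is $\|\cdot\|_j$. We fix $k$ and $r$, together with an integer $\sigma>r+\frac k2$.

For an embedding $\iota$ of $L$ into a Euclidean space, $\nu$ denotes its \emph{Euclidean} normal bundle, even when volume is measured with another metric. Every submanifold $C^1$-close to $\iota(L)$ is the image of a unique \emph{normal graph} $\iota+X$, where $X$ is a section of $\nu$. A minimal embedding is \emph{strictly stable} if its second variation is positive on all nonzero normal fields.

\subsection{The volume functional}
We use the following standard facts.
\begin{itemize}
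\item The volume of a map is the integral of a smooth function of its $1$-jet. The $L^2$-gradient of such a functional is a smooth map from an open subset of $H^{\sigma+2}$ to $H^\sigma$.
\item Let $Q$ be the Hessian of volume at an embedding, restricted to sections of a bundle complementary to the tangent bundle. Then $Q$ is strongly elliptic and satisfies G\aa rding's inequality $Q(X)\ge c\|X\|_1^2-C\|X\|_0^2$.
\item A $C^2$ minimal submanifold of a smooth or real-analytic Riemannian manifold is smooth or real-analytic, respectively~\cite{Morrey}. In particular, the minimal graphs of class $H^{\sigma+2}$ constructed below are smooth.
\end{itemize}

We handle ambient isometries by restricting the volume to a slice.

\begin{lemma}\label{lem:slice}
Let $u:L\to(M,h)$ be an embedding, let $\mathcal K$ be a finite-dimensional space of Killing fields, and let $\mathcal S$ be a smooth family of maps containing $u$. Suppose that every vector field along $u$ is, in exactly one way, the sum of an element of $T_u\mathcal S$, a tangential field, and the restriction of an element of $\mathcal K$. If $u$ is a critical point of $\Vol|_{\mathcal S}$ with positive definite Hessian, then $u$ is minimal and stable. Moreover, taking normal parts identifies $\mathcal K$ with the null space of the second variation.
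\end{lemma}
\begin{proof}
The first variation vanishes on all three summands, so $u$ is minimal. The second variation then depends only on the normal part of the variation field, and Killing fields lie in its null space. Hence its value on any field equals its value on the summand in $T_u\mathcal S$.
\end{proof}

\section{Families of bounded degree}\label{sec:families}

In this section we approximate $(L,g)$ by objects whose algebraic complexity is independent of $L$. All the information about $L$ is carried by real coefficients.

Let $Q\subset\R^q$ be a closed cube. A function on $Q$ has \emph{complexity at most $\ell$} if it is the last term of a sequence of at most $\ell$ functions, each of which is
\begin{itemize}
\item a constant or a coordinate, or
\item the sum or product of two earlier terms, or
\item one of $e^t$, $\sin t$, $\cos t$, $\arctan t$, $1/t$, $\sqrt t$, where $t$ is an earlier term, positive on $Q$ in the last two cases.
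\end{itemize}

\begin{lemma}\label{lem:universal}
For all $q\ge1$ and $j\ge0$ there is $\ell=\ell(q,j)$ such that every $f\in C^\infty(\R^q)$ is a limit in $C^j(Q)$ of functions of complexity at most $\ell$.
\end{lemma}
\begin{proof}
Write $t_+\coloneqq\max\{t,0\}$ and define the $1$-periodic $C^j$ function
\[
  \chi(t)\coloneqq\frac{(\frac12+\cos2\pi t)_+^{j+1}}
  {(\frac12+\cos2\pi t)_+^{j+1}+(\frac12-\cos2\pi t)_+^{j+1}}.
\]
It is supported where $\operatorname{dist}(t,\Z)\le\frac13$, and $\chi(t)+\chi(t-\frac12)=1$. For $M\ge1$ and $\tau\in\{0,\frac12\}^q$, set $\chi_\tau(x)\coloneqq\prod_i\chi(Mx^i-\tau^i)$. These functions sum to $1$. On the support of $\chi_\tau$, the point $\mu=\mu(x)\in\Z^q$ nearest to $Mx-\tau$ is locally constant. Let
\[
  T_\tau(x)\coloneqq\sum_{|\beta|\le j}f_{\tau,\beta}(\mu)
  \Bigl(x-\frac{\mu+\tau}{M}\Bigr)^{\beta}
\]
be the Taylor polynomial of $f$ at $\frac{\mu+\tau}{M}$. The derivatives of order $i\le j$ of $f-T_\tau$ and of $\chi_\tau$ are $O(M^{i-j-1})$ and $O(M^i)$, respectively. Hence $\sum_\tau\chi_\tau T_\tau\to f$ in $C^j(Q)$ as $M\to\infty$. Fix a large $M$. We now make three successive replacements, each with an arbitrarily small error in $C^j(Q)$.

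First, choose $b\in\R^q$ such that $e^{b^1},\ldots,e^{b^q}$ are algebraically independent. The numbers $e^{b\cdot\mu}$ are then linearly independent over $\mathbb Q$. Only finitely many $\mu$ occur. Choose $R$ larger than all the numbers $|f_{\tau,\beta}(\mu)|$. Kronecker's theorem gives constants $a_{\tau,\beta}$ such that $R\sin(a_{\tau,\beta}e^{b\cdot\mu})$ is as close as we like to $f_{\tau,\beta}(\mu)$ for all these $\mu$. We use these expressions as the coefficients of $T_\tau$.

Second, as $\lambda\uparrow1$ the function
\[
  t\longmapsto t-\frac1\pi\arctan\frac{\lambda\sin2\pi t}{1+\lambda\cos2\pi t}
\]
converges to the nearest-integer function, with all derivatives, on $\{\operatorname{dist}(t,\Z)\le\frac13\}$. We use it in place of the components of $\mu(x)$. Each $T_\tau$ has now become a smooth function on all of $Q$.

Third, the function $\bigl(\frac12(t+\sqrt{t^2+\delta^2})\bigr)^{j+1}$ of $(t,\delta)$ is homogeneous of degree $j+1$ and smooth away from the origin, so it is $C^j$. It therefore converges to $t_+^{j+1}$ in $C^j_{\mathrm{loc}}$ as $\delta\to0$. We use it in the definition of $\chi$.

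The number of operations in the resulting formula depends only on $q$ and $j$.
\end{proof}

Such functions solve polynomial differential systems of bounded size.

\begin{lemma}\label{lem:system}
Let $f_1,\ldots,f_p$ have complexity at most $\ell$ on $Q$. Then there are $e\le3p\ell$, a ball $B\subset\R^e$ centered at $0$, a smooth map $\Phi:Q\times B\to\R^e$, and polynomial $1$-forms $\omega_1,\ldots,\omega_e$ of degree at most $4$ on $\R^q\times\R^e$, such that:
\begin{enumerate}[label=(\roman*)]
\item each $f_i$ is a component of $\Phi(\cdot,0)$;
\item the map $(x,c)\mapsto(x,\Phi(x,c))$ is a diffeomorphism onto its image;
\item in the coordinates $(x,c)$, the forms $\omega_1,\ldots,\omega_e$ have the same pointwise span as $dc^1,\ldots,dc^e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Concatenate the defining sequences. Each term is a component of $\Psi(t)$, where $t$ is a polynomial of degree at most $2$ in $x$ and the earlier terms, and $\Psi(t)$ is one of
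\[
  t,\qquad e^t,\qquad \frac1t,\qquad(\sin t,\cos t),\qquad
  \Bigl(\sqrt t,\frac1{\sqrt t}\Bigr),\qquad
  \Bigl(\arctan t,\,t,\,\frac1{1+t^2}\Bigr).
\]
Each of these solves an autonomous system $\Psi'=F(\Psi)$, with $F$ polynomial of degree at most $3$. For the $i$th term, introduce a block of variables $y_{(i)}$, regard $t_i$ as a polynomial in $x$ and the earlier blocks, and take the components of
\[
  dy_{(i)}-F_i(y_{(i)})\,dt_i
\]
as forms $\omega_b$. They are pointwise independent because the system is triangular.

Fix a number $t_i^0$ in the range of $t_i$ on $Q$. Let $\Psi_i(\cdot\,;c_{(i)})$ be the solution whose value at $t_i^0$ is $\Psi_i(t_i^0)+c_{(i)}$. For small $c$, define $y=\Phi(x,c)$ recursively by $y_{(i)}\coloneqq\Psi_i(t_i;c_{(i)})$. Then (i) holds. For fixed $x$ and fixed earlier blocks, $y_{(i)}$ is obtained from $c_{(i)}$ by a flow, which gives (ii). The $e$ independent forms $\omega_b$ vanish on the submanifolds where $c$ is constant, which gives (iii).
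\end{proof}

\begin{definition}\label{def:family}
Let $B\subset\R^e$ be an open ball, and let $\iota:L\times B\to\R^m$ be a smooth embedding with image $Y$. Write $\iota_c\coloneqq\iota(\cdot,c)$ and $L_c\coloneqq\iota_c(L)$. We call $\iota$ a \emph{family of degree at most $d$} if there are finitely many polynomials $f_a$ and polynomial $1$-forms $\omega_b$, all of degree at most $d$, such that:
\begin{enumerate}[label=(F\arabic*)]
\item the $f_a$ vanish on $Y$, and $TY=\bigcap_a\ker df_a$ along $Y$;
\item $TL_c=TY\cap\bigcap_b\ker\omega_b$ along each $L_c$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:family}
There are $m_0$ and $d_0$, depending only on $k$ and $r$, with the following property. For every $(L,g)$ and $\varepsilon>0$ there is a family of degree at most $d_0$, in a Euclidean space of dimension at most $m_0$, such that the Euclidean metric induced by $\iota_0$ is within $\varepsilon$ of $g$ in $C^r$.
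\end{proposition}
\begin{proof}
By Nash's theorem~\cite{Nash}, we may assume that $(L,g)$ is a Riemannian submanifold of $\R^q$, where $q$ depends only on $k$. Let $O$ be a thin tubular neighborhood, with nearest-point projection $\pi$, and let $Q$ be a cube containing $\overline O$ in its interior. For $x\in O$, let $P_0(x)$ be the orthogonal projection onto $\nu_{\pi(x)}$. By Lemma~\ref{lem:universal}, we can approximate $P_0(x)$ and $x-\pi(x)$ in $C^{r+2}(\overline O)$ by a symmetric matrix $S(x)$ and a vector $v(x)$ whose entries have complexity on $Q$ bounded in terms of $k$ and $r$.

Apply Lemma~\ref{lem:system} to these entries, and denote the corresponding components of $\Phi$ by $S(x,c)$ and $v(x,c)$. For $x\in O$ and small $c$, let $P(x,c)$ be the spectral projection of $S(x,c)$ for the eigenvalues greater than $\frac12$. It is close to $P_0(x)$, so $Pv$ vanishes exactly where
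\[
  \Theta(x,c)\coloneqq P_0(x)P(x,c)v(x,c)\in\nu_{\pi(x)}
\]
vanishes. Write $x=p+\xi$, with $p\in L$ and $\xi\in\nu_p$. Then $\Theta(\cdot,c)$ is $C^{r+2}$-close to $\xi$. By the implicit function theorem, its zero set is the graph of a $C^{r+2}$-small section $\xi_c$ of $\nu$, smooth in $(p,c)$. Define
\[
  \iota(p,c)\coloneqq\bigl(x,\Phi(x,c),P(x,c)\bigr)\in\R^q\times\R^e\times\operatorname{Sym}(q),
  \qquad x=p+\xi_c(p).
\]

Use coordinates $(x,y,P)$ on this space, so that the entries of $S$ and $v$ are among the coordinates $y$. The image $Y$ satisfies the quadratic equations
\[
  P^2=P,\qquad PS=SP,\qquad Pv=0.
\]
The linearization of the first says that $\dot P$ is off-diagonal with respect to $\ker P\oplus\operatorname{im}P$. The linearization of the second is $[\dot P,S]=-[P,\dot S]$. It determines $\dot P$, because $S$ has disjoint spectra on the two summands. Thus these two equations cut out the tangent space of the graph of $P$ over the variables $(x,y)$. On that graph, $d(Pv)=0$ implies $d\Theta=0$ at points of $Y$, and this cuts out $TY$. So (F1) holds, and (F2) follows from Lemma~\ref{lem:system}(iii).

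Finally, multiply the components $y$ and $P$ of $\iota$ by a small positive constant. This preserves the degrees and makes the induced metric $C^r$-close to $g$.
\end{proof}

\section{Selection of a leaf}\label{sec:leaf}

The parameters $c$ are constants of integration, and the forms $\omega_b$ do not determine them. We fix them by changing the metric near one point. The change is small in $C^r$ on the selected leaf, but it dominates the dependence of the volume on $c$.

\begin{proposition}\label{prop:leaf}
There are $m$ and $d\ge2$, depending only on $k$ and $r$, with the following property. For every $(L,g)$ and $\varepsilon>0$ there are a family $\iota$ of degree at most $d$ in $\R^m$, a finite collection $\alpha$ of polynomial $1$-forms of degree at most $d$, and a point $c_*\in B$ such that:
\begin{enumerate}[label=(\roman*)]
\item each $\iota_c^*\alpha^2$ is a metric, and $\|\iota_{c_*}^*\alpha^2-g\|_{C^r}<\varepsilon$;
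\item the function $c\mapsto\Vol(L,\iota_c^*\alpha^2)$ has a nondegenerate local minimum at $c_*$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with the family from Proposition~\ref{prop:family}, and write $x$ for all its ambient coordinates. Set
\[
  b\coloneqq r+1,\qquad a\coloneqq b+k+1,\qquad j\coloneqq a+b+k+1.
\]
Fix $x_0\in L_0$. Regard $c$ as a smooth map $Y\to\R^e$, extend it smoothly near $x_0$, and let $T$ be its Taylor polynomial of degree $j-1$ at $x_0$. For small $\delta>0$, define
\[
  \lambda_\delta\coloneqq\Bigl(\frac{\delta^2}{\delta^2+|x-x_0|^2}\Bigr)^{j},\qquad
  W\coloneqq|\delta^{-a}\lambda_\delta T|^2,\qquad
  G\coloneqq(1+W)|dx|^2.
\]
On $Y$ near $L_0$, the derivatives of order $i\le j$ of $T-c$ are $O(|x-x_0|^{j-i})$, and those of $\lambda_\delta$ are $O(\delta^{2j}(\delta+|x-x_0|)^{-2j-i})$. Therefore
\begin{equation}\label{eq:pin}
  \delta^{-a}\lambda_\delta T=\delta^{-a}\lambda_\delta\,c+E,
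  \qquad |\nabla^iE|\le C\delta^{j-a-i}=C\delta^{b+k+1-i}.
\end{equation}

Write $c=\delta^{a+b}\hat c$ with $|\hat c|\le1$. Each derivative in $\hat c$ of $\lambda_\delta\circ\iota_c$ or $E\circ\iota_c$ improves these bounds by the factor $\delta^{a+b-1}\le\delta^{k+1}$. Hence \eqref{eq:pin} gives
\[
  W\circ\iota_c=\delta^{2b}\bigl((\lambda_\delta\circ\iota_0)^2|\hat c|^2+O(\delta^{k+1})\bigr),
\]
uniformly on $L$ and with two derivatives in $\hat c$. In the same sense, the Euclidean volume density of $\iota_c$ differs from that of $\iota_0$ by $O(\delta^{a+b})=O(\delta^{2b+k+1})$. Also,
\[
  \delta^{-k}\int_{L_0}\lambda_\delta^2\longrightarrow
  \kappa\coloneqq\int_{\R^k}(1+|y|^2)^{-2j}\,dy>0.
\]
The metric $G$ multiplies the volume density by $(1+W)^{k/2}$. It follows that
\[
  \delta^{-2b-k}\bigl(\Vol_G(L_c)-\Vol_{\mathrm{Eucl}}(L_0)\bigr)
  \longrightarrow\frac{k\kappa}{2}|\hat c|^2
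  \quad\text{in }C^2(\{|\hat c|\le1\})
\]
as $\delta\to0$. For small $\delta$, the volume thus has a nondegenerate local minimum at some $c_*$ with $|c_*|<\delta^{a+b}$. By \eqref{eq:pin}, $\|W\circ\iota_{c_*}\|_{C^r}=O(\delta^{2b-r})$. So $\iota_{c_*}^*G$ converges in $C^r$ to the Euclidean metric induced by $\iota_0$.

To make $G$ polynomial, adjoin the coordinate $t\coloneqq(\delta^2+|x-x_0|^2)^{-1}$, with the cubic equation that defines it. This preserves (F1) and (F2). On the new family, $G=\alpha^2$, where $\alpha$ consists of the forms $dx^i$ and $\delta^{2j-a}t^jT^l\,dx^i$. Their degrees are less than $2j$. Adjoining coordinates that vanish on $Y$, we can take $m=m_0+1$.
\end{proof}

\section{Minimal embeddings for quadratic metrics}\label{sec:quadratic}

\begin{definition}
A \emph{quadratic metric} on $\R^n$ is a metric of the form
\[
  H=A(dx,\,x\otimes dx),
\]
where $A$ is a positive definite quadratic form on $\R^n\oplus(\R^n\otimes\R^n)$.
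\end{definition}

For example, $(1+|x|^2)|dx|^2$ is quadratic. Adding squares of $1$-forms of degree at most $1$ to a quadratic metric gives a quadratic metric.

\begin{proposition}\label{prop:quadratic}
There is $n=n(k,r)$ such that, for every $(L,g)$ and $\varepsilon>0$, there are a quadratic metric $H$ on $\R^n$ and a strictly stable minimal embedding $\iota:L\to(\R^n,H)$ with $\|\iota^*H-g\|_{C^r}<\varepsilon$.
\end{proposition}

We first prove a penalization lemma. Suppose that $\iota_0^*\omega=0$ for a collection $\omega$ of $1$-forms. For a vector field $X$ along $\iota_0$, set
\[
  \mathcal DX\coloneqq\frac{d}{dt}\Big|_{t=0}(\iota_0+tX)^*\omega
  =d(\omega(X))+\iota_0^*(X\lrcorner\,d\omega).
\]
This vanishes when $X$ is tangential.

\begin{lemma}\label{lem:penalty}
Let $H_0$ be a metric on $\R^n$, let $\iota_c:L\to\R^n$ be a smooth family of embeddings with $c$ near $0\in\R^e$, and let $\omega$ be a finite collection of $1$-forms with $\iota_c^*\omega=0$ for all $c$. Assume that:
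\begin{enumerate}[label=(\roman*)]
\item along $\iota_0$, the common kernel of the forms $\omega$ is the tangent bundle of $\iota_0(L)$;
\item the normal parts of $\partial\iota_c/\partial c^i$ at $c=0$ form a basis of $K\coloneqq\ker\mathcal D|_{\Gamma(\nu)}$;
\item the function $v(c)\coloneqq\Vol(L,\iota_c^*H_0)$ has a nondegenerate local minimum at $0$.
\end{enumerate}
Then, for small $s>0$, the metric $H_0+s^{-1}\omega^2$ admits a strictly stable minimal embedding of $L$. Its induced metric tends to $\iota_0^*H_0$ in $C^r$ as $s\to0$.
\end{lemma}
\begin{proof}
Reparametrize each $\iota_c$ as a normal graph over $\iota_0$. By (ii), every nearby normal graph is uniquely $\iota_c+sX$, with $X$ in the $L^2$-orthogonal complement $K^\perp$. Since $\iota_c^*\omega=0$, we have $(\iota_c+sX)^*\omega=s\beta$, where $\beta$ is a smooth function of $s$, $c$ and the $1$-jet of $X$, also at $s=0$. The induced metric is
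\begin{equation}\label{eq:penalty-metric}
  (\iota_c+sX)^*H_0+s\beta^2.
\end{equation}
Hence the volume equals $v(c)+s\mathcal W(s,c,X)$, where $\mathcal W$ has a smooth integrand and
\[
  \mathcal W(0,0,X)=\int_L\langle f,X\rangle+\frac12\int_L|\mathcal DX|^2
\]
for a smooth section $f$. By (i), $\mathcal D$ has injective symbol on $\nu$. So $\|X\|_1\le C\|\mathcal DX\|_0$ on $K^\perp$, and $\mathcal D^*\mathcal D$ is an isomorphism from $K^\perp\cap H^{\sigma+2}$ to $K^\perp\cap H^\sigma$.

For $s>0$, the critical point equations are
\[
  \nabla v(c)+s\,\partial_c\mathcal W=0,\qquad \partial_X\mathcal W|_{K^\perp}=0.
\]
At $s=0$ they have a solution with $c=0$. Their linearization there is triangular, with invertible diagonal entries $\nabla^2v(0)$ and $\mathcal D^*\mathcal D$. The implicit function theorem gives solutions for small $s$, with $c=O(s)$ and $X$ bounded in $H^{\sigma+2}$. At such a solution, the Hessian of volume in the direction $(\dot c,\dot X)$ is at least
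\[
  c_1|\dot c|^2+s\bigl(c_1\|\dot X\|_1^2-C|\dot c|\,\|\dot X\|_1-C|\dot c|^2\bigr),
\]
where $c_1>0$. This is positive definite for small $s$. Convergence of the metrics follows from \eqref{eq:penalty-metric}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
Take the data of Proposition~\ref{prop:leaf}. Let $\mathcal V:\R^m\to\R^n$ be the embedding whose components are all monomials of degrees $1,\ldots,d$. For a polynomial $F$ of degree at most $d$, let $[F]$ be the affine function on $\R^n$ with $[F]\circ\mathcal V=F$. For a $1$-form of degree at most $d$, set $[\sum_iF_i\,dx^i]\coloneqq\sum_i[F_i]\,d[x^i]$. This form has degree at most $1$.

Let $H_0$ be the sum of $[\alpha]^2$ and a small positive multiple of a fixed quadratic metric. The nondegenerate minimum persists for the family $\mathcal V\circ\iota_c$, and its induced metric stays within $\varepsilon$ of $g$. After translating $c$, the minimum is at $c=0$.

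Next we choose forms that detect the image of $\mathcal V$. Let $\mathcal Q$ be the span of the quadratic polynomials
\begin{equation}\label{eq:quadrics}
  \psi=[\ell_1]\,[\ell_2F]-[\ell_2]\,[\ell_1F],
\end{equation}
where $\deg F\le d-1$ and $\ell_1,\ell_2$ are affine functions on $\R^m$ with a common zero $p\in L_0$. Each such $\psi$ vanishes on $\mathcal V(\R^m)$. Moreover $d\psi=0$ at $\mathcal V(p)$, since all four factors vanish there.

We claim that, for $x\in L_0$, a vector $X$ at $\mathcal V(x)$ annihilated by all these $d\psi$ is tangent to $\mathcal V(\R^m)$. Let $p\in L_0\setminus\{x\}$. Choose $\ell_1(x)=1$ and $\ell_2(x)=F(x)=0$ in \eqref{eq:quadrics}. Then $d\psi(X)=0$ reads
\begin{equation}\label{eq:derivation}
  d[\ell_2F](X)=0.
\end{equation}
Since $k\ge2$, there are $p_1,p_2\in L_0$ such that $x,p_1,p_2$ are not collinear. Every affine function vanishing at $x$ is the sum of one vanishing at $x$ and $p_1$ and one vanishing at $x$ and $p_2$. So \eqref{eq:derivation} holds whenever $\ell_2(x)=F(x)=0$. These products span the polynomials of degree at most $d$ that vanish to second order at $x$. Thus $F\mapsto d[F](X)$ is a directional derivative at $x$, which proves the claim.

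We apply Lemma~\ref{lem:penalty} to $\mathcal V\circ\iota_c$ and the forms
\[
  d\psi\quad(\psi\text{ in a basis of }\mathcal Q),\qquad
  d[f_a],\qquad [f_a]\,d[x^i],\qquad[\omega_b].
\]
They have degree at most $1$ and pull back to zero on every leaf. Hypothesis (i) follows from the claim, (F1) and (F2).

For (ii), suppose $\mathcal DX=0$. For each $\psi$ in \eqref{eq:quadrics}, the function $d\psi(X)$ is constant on $L$. It vanishes at $p$, so it is zero. By the claim, $X=d\mathcal V(X')$ for a field $X'$ along $\iota_0$. The forms $[f_a]\,d[x^i]$ now give $df_a(X')\,\iota_0^*dx^i=0$ for all $a$ and $i$, so $X'$ is tangent to $Y$. On $Y$ we have $(\omega_b)=M\,dc$ for an injective matrix $M$, by (F2). The forms $[\omega_b]$ therefore give $d(dc(X'))=0$. Hence $X'$ is a constant combination of the fields $\partial\iota_c/\partial c^i$ plus a tangential field. Conversely, these fields lie in the kernel, and their normal parts are independent because $\iota$ is an embedding.

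The metrics produced by Lemma~\ref{lem:penalty} are quadratic, and $n$ depends only on $m$ and $d$.
\end{proof}

\section{Minimal embeddings in a nilpotent group}\label{sec:nilpotent}

\subsection{The group and its rigid distribution}
Let $\Nil$ be the Euclidean space with coordinates $x^i$, $z^{ij}$ and $w^{ijl}=w^{ilj}$, where $1\le i,j,l\le n$. We write $(z\odot x)^{ijl}\coloneqq z^{ij}x^l+z^{il}x^j$. Consider the coframe
\begin{equation}\label{eq:coframe}
  \theta\coloneqq dx,\qquad \zeta\coloneqq dz+x\otimes dx,\qquad \eta\coloneqq dw-z\odot dx.
\end{equation}
Direct substitution shows that it is preserved by the maps
\begin{equation}\label{eq:group-law}
  (x,z,w)\longmapsto(a,b,c)\cdot(x,z,w)\coloneqq
  \bigl(a+x,\ b+z-a\otimes x,\ c+w+b\odot x-a\otimes x\otimes x\bigr).
\end{equation}
A diffeomorphism preserving a coframe is determined by the image of one point. Hence these maps form a simply transitive group. So \eqref{eq:group-law} is a group law on $\Nil$, and \eqref{eq:coframe} is left-invariant. The maps $(x,z,w)\mapsto(tx,t^2z,t^3w)$, $t>0$, are automorphisms, and $\Nil$ is three-step nilpotent. The right-invariant vector fields are
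\begin{equation}\label{eq:killing}
  \bigl(a,\ b-a\otimes x,\ c+b\odot x-a\otimes x\otimes x\bigr).
\end{equation}

Fix an embedding $x=\iota:L\to\R^n$. For $U=(z,w)$ defined on $L$, the pullback of $\eta$ by $(\iota,U)$ is
\[
  DU\coloneqq dw-z\odot dx.
\]
The next lemma says that $DU=0$ has only the solutions obtained from $U=0$ by left translation. It fails for $k=1$.

\begin{lemma}\label{lem:rigid}
The map sending $(a,b,c)$ to the last two components of \eqref{eq:killing} along $\iota$ is an isomorphism onto $K\coloneqq\ker D$. Moreover,
\begin{equation}\label{eq:rigid}
  \|z\|_0+\|w\|_1\le C\|DU\|_0\qquad\text{for }U\in K^\perp,
\end{equation}
and $D^*D$ is bijective on the smooth elements of $K^\perp$.
\end{lemma}
\begin{proof}
We begin with the symbol. Let $\xi\ne0$ be a covector and suppose that
\[
  \sqrt{-1}\,\xi\,w^{ijl}=z^{ij}\,dx^l+z^{il}\,dx^j.
\]
Evaluate this on a vector $V\ne0$ with $\xi(V)=0$. For each $i$, the symmetric product of $(z^{ij})_j$ with the nonzero vector $dx(V)$ vanishes. So $z=0$, and then $w=0$. After the substitution $w=(1+d^*d)^{-1/2}w'$, the operator $D$ is therefore a pseudodifferential operator of order zero with injective symbol. Elliptic theory shows that $K$ is finite-dimensional and consists of smooth sections. It also gives \eqref{eq:rigid} and the assertion about $D^*D$.

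Now let $DU=0$. Applying $d$ gives
\begin{equation}\label{eq:cartan}
  dz^{ij}\wedge dx^l+dz^{il}\wedge dx^j=0.
\end{equation}
Fix $i$ and a point $p\in L$. For $y\in\R^n$, set $Z(y)\coloneqq\sum_jy_j\,dz^{ij}$ and $E(y)\coloneqq\sum_jy_j\,dx^j$. The map $E$ is onto $T_p^*L$. If $E(y)=0$, then \eqref{eq:cartan} gives $Z(y)\wedge E(y')=0$ for all $y'$, so $Z(y)=0$ because $k\ge2$. Hence $Z=R\circ E$ for an endomorphism $R$ of $T_p^*L$. Since $Z(y)\wedge E(y)=0$, every nonzero covector is an eigenvector of $R$, so $R$ is scalar.

Thus $dz^{ij}=-a^i\,dx^j$ for smooth functions $a^i$. Then $da^i\wedge dx^j=0$ for all $j$, so each $a^i$ is constant. Integration gives $z=b-a\otimes x$ and $w=c+b\odot x-a\otimes x\otimes x$. Conversely these lie in $K$, and they determine $(a,b,c)$.
\end{proof}

\subsection{Penalizing the distribution}

\begin{proposition}\label{prop:transplant}
Let $H=A(dx,x\otimes dx)$ be a quadratic metric, and let $\iota:L\to(\R^n,H)$ be a strictly stable minimal embedding. For $s>0$, define the left-invariant metric
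\[
  h_s\coloneqq A(\theta,\zeta)+s^{-1}\eta^2
\]
on $\Nil$. For small $s$ there is a minimal embedding $u_s:L\to(\Nil,h_s)$, strictly stable modulo $\Nil$, and $u_s^*h_s\to\iota^*H$ in $C^r$ as $s\to0$.
\end{proposition}
\begin{proof}
We consider maps $(\iota+X,U)$, where $X$ is a section of $\nu$ and $U=(z,w)$. Write $V=(X,U)$, and call the space of all $V$ with $U\in K^\perp$ the \emph{slice}. Let $\Pi$ be the $L^2$-projection onto it. All $L^2$ products refer to the metric $\iota^*H$. The metric induced by $h_s$ is
\begin{equation}\label{eq:induced}
  \gamma=\gamma^A(X,z)+s^{-1}(D_XU)^2,\qquad D_XU\coloneqq dw-z\odot d(\iota+X),
\end{equation}
where $\gamma^A(X,z)$ is the pullback of $A(\theta,\zeta)$. In particular, $\gamma^A(X,0)=(\iota+X)^*H$. Let $F_s(V)$ be the $L^2$-gradient of the volume of $\gamma$.

\smallskip\noindent
\emph{Step 1: an approximate solution.}
Write $U=s\widetilde U$ and $\beta\coloneqq D_X\widetilde U$, so that $\gamma=\gamma^A(X,s\tilde z)+s\beta^2$. The first variation in the direction $\dot V=(\dot X,\dot U)$ is
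\[
  \frac12\int_L\tr_\gamma\bigl(\dot\gamma^A+2\beta\cdot\dot\eta\bigr)\,d\vol_\gamma,
  \qquad \dot\eta\coloneqq D_X\dot U-s\tilde z\odot d\dot X.
\]
Hence $F_s(X,s\widetilde U)$ is a smooth function of $s$ and the $2$-jet of $(X,\widetilde U)$, also at $s=0$. At $s=0$ it has the form
\[
  \bigl(\mathcal E(X),\ f(X)+D_X^*D_X\widetilde U\bigr),
\]
where $\mathcal E$ is the gradient of volume in $(\R^n,H)$, the operator $f$ is independent of $\widetilde U$, and $D_0^*D_0=D^*D$.

We have $\mathcal E(0)=0$. By Lemma~\ref{lem:rigid}, the equation $\Pi F_s=0$ therefore has a smooth solution $(0,\widetilde U_0)$ in the slice at $s=0$. Its linearization there is triangular. The diagonal entries are the Jacobi operator of $\iota$ and $D^*D$, and both are bijective on the relevant spaces of smooth sections. So we can solve the equation to any order in $s$. We obtain $V_s=(X_s,s\widetilde U_s)$ in the slice, polynomial in $s$ with smooth coefficients, such that $X_0=0$ and
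\begin{equation}\label{eq:approximate}
  \|\Pi F_s(V_s)\|_\sigma\le Cs^{2\sigma+6}.
\end{equation}

Let $\mathcal L_s$ be the derivative of $F_s$ at $V_s$. Since $F_s$ is smooth in $(s,X,U/s)$, the coefficients of $\mathcal L_s$ are $O(s^{-1})$ with all derivatives. For the same reason, the second derivative of $F_s:H^{\sigma+2}\to H^\sigma$ is $O(s^{-2})$ on the ball of radius $s$ about $V_s$.

\smallskip\noindent
\emph{Step 2: uniform coercivity.}
We claim that there is $c_1>0$ such that, for small $s$,
\begin{equation}\label{eq:coercive}
  \langle\mathcal L_s\dot V,\dot V\rangle\ge c_1\|\dot V\|_1^2
  \qquad\text{for all $\dot V$ in the slice.}
\end{equation}
Let $Q(\dot X,\dot z)$ be the Hessian of the volume of $\gamma^A(X,z)$ at $(0,0)$. It satisfies G\aa rding's inequality in $(\dot X,\dot z)$, because $A(\theta,\zeta)$ is a Riemannian metric in the variables $(x,z)$. Moreover $Q(\dot X,0)>0$ for $\dot X\ne0$, by strict stability of $\iota$.

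At $V_s$ we have $\gamma=\iota^*H+O(s)$, and $\beta$ is bounded. Along the line $V_s+t\dot V$,
\[
  \dot\gamma=\dot\gamma^A+2\beta\cdot\dot\eta,\qquad
  \ddot\gamma=\ddot\gamma^A+2s^{-1}\dot\eta^2-4\beta\cdot(\dot z\odot d\dot X).
\]
Consequently, when $\|\dot V\|_1=1$ and $s$ is small,
\begin{equation}\label{eq:hessian}
  \langle\mathcal L_s\dot V,\dot V\rangle
  \ge Q(\dot X,\dot z)+\frac1{2s}\|\dot\eta\|_0^2
  -C\bigl(\|\dot\eta\|_0+\|\dot z\|_0+s\bigr),
  \qquad \|\dot\eta-D\dot U\|_0\le Cs.
\end{equation}

Suppose that \eqref{eq:coercive} fails. Then there are $s_i\to0$ and $\dot V_i$ in the slice with $\|\dot V_i\|_1=1$ and $\limsup\langle\mathcal L_{s_i}\dot V_i,\dot V_i\rangle\le0$. By \eqref{eq:hessian}, $\dot\eta_i\to0$ and $D\dot U_i\to0$ in $L^2$. By \eqref{eq:rigid}, $\dot z_i\to0$ in $L^2$ and $\dot w_i\to0$ in $H^1$. Using \eqref{eq:hessian} again, we get $\limsup Q(\dot X_i,\dot z_i)\le0$. Pass to a subsequence along which $(\dot X_i,\dot z_i)$ converges to some $(\dot X,0)$, weakly in $H^1$ and strongly in $L^2$. G\aa rding's inequality gives
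\begin{align*}
  Q(\dot X_i,\dot z_i)&=Q(\dot X,0)+Q(\dot X_i-\dot X,\dot z_i)+o(1)\\
  &\ge Q(\dot X,0)+c\,\|(\dot X_i-\dot X,\dot z_i)\|_1^2+o(1).
\end{align*}
Hence $\dot X=0$ and $\dot V_i\to0$ in $H^1$. This contradiction proves \eqref{eq:coercive}.

\smallskip\noindent
\emph{Step 3: a polynomial bound for the inverse.}
Since $K$ is finite-dimensional, \eqref{eq:coercive} implies that every section $W$, in the slice or not, satisfies
\begin{equation}\label{eq:garding-s}
  \langle\mathcal L_sW,W\rangle\ge c\|W\|_1^2-Cs^{-2}\|W\|_0^2.
\end{equation}
Let $\varphi\in H^\sigma$ lie in the slice. By \eqref{eq:coercive} and elliptic regularity, there is a unique $\dot V\in H^{\sigma+2}$ in the slice with $\Pi\mathcal L_s\dot V=\varphi$, and $\|\dot V\|_1\le C\|\varphi\|_0$. The difference $\mathcal L_s\dot V-\varphi$ lies in $K$, and its size in any norm is at most $Cs^{-1}\|\dot V\|_0$.

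Apply \eqref{eq:garding-s} to $W=\Lambda^j\dot V$, where $\Lambda\coloneqq(1+\nabla^*\nabla)^{1/2}$. The commutator $[\mathcal L_s,\Lambda^j]$ maps $H^j$ to $H^{-1}$ with norm $O(s^{-1})$. We obtain
\[
  \|\dot V\|_{j+1}\le C\|\varphi\|_{j-1}+Cs^{-1}\|\dot V\|_j
  \qquad(1\le j\le\sigma+1).
\]
By induction,
\begin{equation}\label{eq:inverse}
  \|\dot V\|_{\sigma+2}\le Cs^{-\sigma-1}\|\varphi\|_\sigma.
\end{equation}

\smallskip\noindent
\emph{Step 4: the exact solution.}
Consider $V\mapsto V-(\Pi\mathcal L_s)^{-1}\Pi F_s(V)$ on the $H^{\sigma+2}$-ball of radius $s^{\sigma+4}$ about $V_s$ in the slice. By \eqref{eq:inverse} and the last sentence of Step~1, its Lipschitz constant is $O(s^{-\sigma-1}s^{-2}s^{\sigma+4})=O(s)$. By \eqref{eq:approximate}, it moves the center by $O(s^{\sigma+5})$. So it has a fixed point $(X,U)$, which is a critical point of volume on the slice.

The coefficients of the Hessian at this point differ from those at $V_s$ by $O(s^{\sigma+2})$, so the Hessian is still positive definite on the slice. Since $X$ and $U$ are $O(s)$ in $H^{\sigma+2}$, the map $u_s\coloneqq(\iota+X,U)$ is an embedding, and \eqref{eq:induced} gives $u_s^*h_s\to\iota^*H$ in $C^r$.

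It remains to check the hypothesis of Lemma~\ref{lem:slice} for the space $\mathcal K$ of fields \eqref{eq:killing}. Every field along $u_s$ is uniquely the sum of a tangential field and a field $(\dot X,\dot U)$ with $\dot X$ a section of $\nu$. Projecting $\dot U$ to $K$ thus defines a linear map $\mathcal K\to K$, and we need it to be bijective. For the map $(\iota,0)$ this is Lemma~\ref{lem:rigid}. It persists for $u_s$, because $u_s\to(\iota,0)$ in $C^1$. Lemma~\ref{lem:slice} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine Propositions~\ref{prop:quadratic} and~\ref{prop:transplant}. The group $\Nil$ depends only on $n=n(k,r)$. For a positive integer $R$, the points with all coordinates in $R\Z$ form a cocompact lattice $\Gamma_R$, by \eqref{eq:group-law}. For large $R$, it meets the compact set $u(L)\,u(L)^{-1}$ only in the identity. Then $u$ descends to an embedding into $\Gamma_R\backslash\Nil$.
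\end{proof}

\section{Minimal embeddings in a compact group}\label{sec:compact}

A Lie algebra $\mathfrak g$ \emph{degenerates} to $\mathfrak g'$ if the bracket of $\mathfrak g'$ is a limit of brackets isomorphic to that of $\mathfrak g$. This relation is transitive, and it is preserved by adding the same abelian summand to both algebras.

\begin{lemma}\label{lem:contraction}
Let $\mathfrak n$ be a nilpotent Lie algebra of dimension $p\ge1$ and step at most three. If $N\ge1+p+p^2+p^3$, then $\so(N)$ degenerates to $\mathfrak n\oplus\R^e$, where $e=\dim\so(N)-p$.
\end{lemma}
\begin{proof}
On $\bigoplus_{j=0}^3(\R^p)^{\otimes j}$, let $S_i$ be left multiplication by the $i$th basis vector, defined to be zero in degree $3$. Set $X_i\coloneqq S_i-S_i^T\in\so(N)$. Apply a noncommutative polynomial of degree $j\le3$ in the $X_i$ to the vector $1$. The component of degree $j$ of the result is the top-degree part of the polynomial. So the $X_i$ satisfy no relations of degree at most $3$.

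Thus the vector space underlying the free three-step nilpotent algebra $\mathfrak f=\mathfrak f_1\oplus\mathfrak f_2\oplus\mathfrak f_3$ on $p$ generators embeds in $\so(N)$, compatibly with brackets of total degree at most $3$. Let $\delta_t$ act as $t^j$ on $\mathfrak f_j$ and as $t^{7/2}$ on a complement of $\mathfrak f$. As $t\to0$, the brackets $\delta_t^{-1}[\delta_t\,\cdot\,,\delta_t\,\cdot\,]$ converge to the bracket of the direct sum of $\mathfrak f$ and an abelian algebra.

Next let $Z\ne0$ be central in a Lie algebra $\mathfrak a$. Taking $\delta_t$ to be $t^{-1}$ on $\R Z$ and the identity on a complement shows that $\mathfrak a$ degenerates to $(\mathfrak a/\R Z)\oplus\R$. Now $\mathfrak n$ is a quotient of $\mathfrak f$, and every nonzero ideal of a nilpotent algebra contains a nonzero central element. Finitely many such steps therefore prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
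Let $u:L\to\Nil$ be given by Theorem~\ref{thm:B}. Choose $N$ and $e$ by Lemma~\ref{lem:contraction} for the Lie algebra $\mathfrak n$ of $\Nil$. They depend only on $k$ and $r$. In the Riemannian product $\Nil\times\R^e$, the embedding $(u,0)$ is minimal. Its second variation is the sum of that of $u$ and the Dirichlet integral of the $\R^e$-component. Hence it is strictly stable modulo $\Nil\times\R^e$.

Use the exponential map to identify this group with $E\coloneqq\mathfrak n\oplus\R^e$. The space $E$ carries an inner product and a bracket $\mu_0$. Let $u_0:L\to E$ be the resulting embedding, and fix a ball $\Omega\subset E$ containing its image. For a skew bilinear map $\mu$ near $\mu_0$, set $\ad_y\coloneqq\mu(y,\cdot)$ and define, for $y\in\Omega$ and $v,\xi\in E$,
\[
  h_\mu|_y(v,v)\coloneqq\Bigl|\frac{1-e^{-\ad_y}}{\ad_y}\,v\Bigr|^2,
  \qquad
  \xi_\mu(y)\coloneqq\frac{\ad_y}{e^{\ad_y}-1}\,\xi.
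\]
Since $\mu_0$ is nilpotent, all eigenvalues of $\ad_y$ have modulus less than $\pi$ for $y\in\Omega$ and $\mu$ near $\mu_0$. So these expressions are smooth in $(y,\mu)$, and $h_\mu$ is a metric. When $\mu$ is a Lie bracket, they are the left-invariant metric and the right-invariant fields in exponential coordinates. In that case each $\xi_\mu$ is Killing.

Let $\mathcal S$ consist of the normal graphs $u_0+X$ with $X$ orthogonal in $L^2$ to the $\nu$-components of all the fields $\xi_{\mu_0}$. The $h_{\mu_0}$-volume on $\mathcal S$ has a critical point at $X=0$. Its Hessian is positive definite, hence coercive on $H^1$ by G\aa rding's inequality. The implicit function theorem gives critical points $u_\mu\in\mathcal S$ of the $h_\mu$-volume, with positive definite Hessians, such that $u_\mu\to u_0$ in $H^{\sigma+2}$ as $\mu\to\mu_0$. The splitting in Lemma~\ref{lem:slice} holds at $\mu_0$. It amounts to the invertibility of a square matrix of size $\dim E$, so it persists for $\mu$ near $\mu_0$.

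By Lemma~\ref{lem:contraction}, we can choose $\mu$ arbitrarily close to $\mu_0$ with $(E,\mu)\cong\so(N)$. The inner product on $E$ then defines a left-invariant metric $h$ on $\SO(N)$, and $\exp:(\Omega,h_\mu)\to(\SO(N),h)$ is a local isometry. It is also injective. Indeed, $\exp y$ determines $e^{\ad_y}$, whose principal logarithm is $\ad_y$, and $\so(N)$ has trivial center. By Lemma~\ref{lem:slice}, $\exp\circ\,u_\mu$ is a minimal embedding that is strictly stable modulo $\SO(N)$. Its induced metric $u_\mu^*h_\mu$ tends to $u_0^*h_{\mu_0}$ in $C^r$, so it is within $\varepsilon$ of $g$ when $\mu$ is close enough to $\mu_0$.
\end{proof}

\section{Conformal \texorpdfstring{$k$}{k}-harmonic embeddings}\label{sec:conformal}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $u$ be an embedding from Theorem~\ref{thm:A}. With respect to the metric $u^*h$ it is an isometric harmonic map, and $|du|^2=k$ is constant. So it is conformal and $k$-harmonic. This proves~(a).

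For (b), choose $g$ to be flat on one ball and not locally conformally flat on another. Suppose that $u:(L,g)\to(M,h)$ is nonconstant, weakly-conformal and $k$-harmonic, with $(M,h)$ homogeneous. By Iliashenko~\cite{Iliashenko}, the set where $du=0$ is discrete, and $u$ is a smooth minimal immersion on its complement $\mathcal R$. In particular, $\mathcal R$ is connected and dense.

Homogeneous metrics are real-analytic. Hence $u^*h$ is real-analytic for the analytic structure that the immersion induces on $\mathcal R$. Its Weyl tensor, or its Cotton tensor if $k=3$, vanishes on a nonempty open set, and so on all of $\mathcal R$. By conformal invariance and continuity, the same tensor of $g$ vanishes on $L$. This contradicts the choice of $g$.
\end{proof}

\end{document}
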